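\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand\BR{{\mathbb R}}
\newcommand\BC{{\mathbb C}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\al{\alpha}
\newcommand\si{\sigma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\red{\mathrm{red}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Persistent isolated zeros]
{Persistent isolated zeros of complex valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isolated zero, Removing homotopy, Newton polytope}
\subjclass[2020]{57R45, 58K60}

\begin{abstract}
An isolated zero of a complex valued function of $n\ge 3$ real variables
can always be removed by a continuous homotopy. For every $n\ge 5$, we
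construct a smooth function with an isolated zero such that every
$C^n$-close function has a zero. We also determine which isolated zeros of
maps $\BR^n\to\BR^q$ can be removed by a $C^1$ homotopy, and we give a
polynomial map whose zero can be removed by a semialgebraic homotopy but not
by a $C^1$ homotopy. These results answer questions of Coffman and Lebl.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:U\to\BR^q$ be a continuous map on an open neighborhood $U$ of the
origin $O\in\BR^n$, and suppose that $O$ is an isolated zero of $f$. By a
ball we mean a closed ball in $U$ with center $O$. The zero is called
{\em inessential} if, for a small ball $B$, the restriction
$f|_{\partial B}$ extends to a continuous map $B\to\BR^q\setminus\{0\}$.
For $q=n$ this says that the index is $0$. For a complex valued function
($q=2$) of $n\ge3$ variables it is no condition at all, as
$\pi_{n-1}(S^1)=0$.

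Let $f$ be of class $C^r$. We call the zero {\em $C^r$-removable} if for
every small ball $B$ there is a $C^r$ map $F:U\times[0,1]\to\BR^q$ with
\begin{gather*}
F(x,t)=f(x)\quad\text{if $t=0$ or $x\notin B$},\\
F(x,t)\ne0\quad\text{if $t>0$ and $x\in B$}.
\end{gather*}
We call it {\em $C^r$-persistent} if for every ball $B$, each map which is
close enough to $f$ in $C^r(B)$ has a zero in $B$. A $C^r$-persistent zero
is clearly not $C^r$-removable, and an essential zero is $C^0$-persistent.

Perturbations which remove a zero of index $0$, with estimates for
derivatives, were studied by Simon--Titus \cite{ST} and Anker \cite{Anker}.
Every inessential zero is $C^0$-removable, by Dancer \cite{Dancer} for $q=n$
and by Coffman--Lebl \cite{CL} in general. Coffman and Lebl also obtained a
semialgebraic homotopy for semialgebraic $f$, and a local H\"older homotopy
for real analytic $f$ with $q=2$. They asked whether a smooth $f$ always
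admits a smooth homotopy. Following Dancer, they noted that even $C^1$
regularity was unknown, and they asked whether some polynomial map admits a
semialgebraic homotopy but no $C^1$ homotopy.

In this paper we answer these questions. The main result is
Theorem \ref{main}: for each $n\ge5$, there is a smooth function
$\BR^n\to\BC$ with an isolated zero which is $C^{n-1}$-removable but
$C^n$-persistent. The obstruction comes from the argument of the function on
the $2^n$ orthants. The $C^1$ problem is solved for all $n$ and $q$ in
Theorem \ref{C1}. We do not decide the smooth problem for $q=2$ and $n=3,4$,
nor for real analytic functions with $q=2$.

\section{Removable zeros and heights of orthants}
We first treat the $C^1$ problem, and then we set up the combinatorics for
\S 3. The homotopy in Proposition \ref{damping} is a differentiable version
of the rescaling used in \cite{Dancer,CL}. The reduction in \S 2.2 is the
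classical one of Lyapunov and Schmidt, and its relation to suspension is
also classical.

\subsection{Zeros with vanishing jet}
\begin{Proposition}\label{damping}
Let $f$ be of class $C^r$, $1\le r<\infty$, with an inessential isolated
zero at $O$. If all derivatives of $f$ of order $\le r$ vanish at $O$, then
the zero is $C^r$-removable.
\end{Proposition}
\begin{proof}
Take $0<R<1$ so that $f$ is defined and has no zero on $0<|x|\le2R$.
Smoothing a continuous extension, we get a $C^r$ map $\tilde f$ without
zeros on $|x|\le 2R$ which equals $f$ for $|x|\ge R/2$. Fix a smooth
function $\kappa:[0,\infty)\to[0,1]$ which is $1$ on $[0,1/2]$ and $0$ on
$[1,\infty)$. For $0<t\le R$, put
\[
\phi_t(x)=x+(2R-t)\,\kappa\Big(\frac{|x|}t\Big)\frac xt,\qquad
K(x,t)=\begin{cases}\tilde f(\phi_t(x)),&|x|\le t/2,\\
f(\phi_t(x)),&|x|\ge t/4.\end{cases}
\]
On the overlap we have $|\phi_t(x)|=2R|x|/t\ge R/2$, so the two definitions
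agree. For $0<|x|\le t$ we have $0<|\phi_t(x)|\le2R$, and $K(x,t)=f(x)$ for
$|x|\ge t$. Thus $K$ has no zero with $|x|\le 2R$. The same holds for
\[
F(x,t)=\Big(1-(1-t^{r+1})\,\kappa\Big(\frac{|x|}{2t}\Big)\Big)K(x,t),
\]
which equals $f(x)$ for $|x|\ge2t$.

Consider the derivatives in $(x,t)$ of order $j\le r$. On $|x|\le t$ we have
$F-f=t^{r+1}K-f$, where the derivatives of $K$ are $O(t^{-j})$ and those of
$f$ are $o(t^{r-j})$. On $t\le|x|\le2t$ we have
$F-f=-(1-t^{r+1})\kappa(|x|/2t)f$, whose derivatives are $o(t^{r-j})$ by the
Leibniz rule. Hence $F-f$ and its derivatives up to order $r$ tend to $0$
uniformly as $t\to0$, and $F$ extends to a $C^r$ map with $F(x,0)=f(x)$. It
remains to restrict $t$ to a short interval and rescale it.
\end{proof}

\subsection{The reduction of a map}
Let $f$ be of class $C^r$, $1\le r<\infty$, and let $k$ be the rank of
$df(O)$. After a linear change of coordinates in $\BR^q$ and a local $C^r$
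change of coordinates in $\BR^n$, we can write
\[
f(u,y)=(u,\varphi(u,y)),\qquad (u,y)\in\BR^k\times\BR^{n-k},\quad
d\varphi(O)=0.
\]
We call $f_\red(y)=\varphi(0,y)$ a {\em reduction} of $f$. It takes values
in $\BR^{q-k}$ and has an isolated zero at the origin. If $k=n$, its domain
is a point, and we regard the zero as inessential exactly when $q>k$.

\begin{Lemma}\label{reduction}
If the zero of $f_\red$ is $C^r$-persistent, so is that of $f$.
\end{Lemma}
\begin{proof}
Let $(g'_\nu,g''_\nu)$ converge to $(u,\varphi)$ in $C^r$ near $O$. By the
implicit function theorem, for large $\nu$ the equation $g'_\nu(u,y)=0$ has
a solution $u=\psi_\nu(y)$ on a fixed small ball, and $\psi_\nu\to0$ in
$C^r$. Then $g''_\nu(\psi_\nu(y),y)$ converges to $f_\red$ in $C^r$, so it
has a zero for large $\nu$.
\end{proof}

\begin{Theorem}\label{C1}
For an isolated zero of a $C^1$ map $f$, the following are equivalent.
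\begin{enumerate}
\item It is $C^1$-removable.
\item It is not $C^1$-persistent.
\item The zero of $f_\red$ is inessential.
\end{enumerate}
\end{Theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3)
follows from Lemma \ref{reduction}. Assume (3). As $df_\red(0)=0$,
Proposition \ref{damping} gives a removing $C^1$ homotopy $F_0(y,t)$ for
$f_\red$, supported in an arbitrarily small ball. (If $k=n$, take $F_0=tv$
with $v\ne0$.) Let $\beta(u)$ be a smooth function with small support and
$\beta(0)=1$, and put
\[
F(u,y,t)=\big(u,\ \varphi(u,y)+\beta(u)(F_0(y,t)-f_\red(y))\big).
\]
A zero of $F$ near $O$ satisfies $u=0$ and $F_0(y,t)=0$, so that $t=0$.
\end{proof}

\begin{Corollary}
If $q\ge n$ or $q\le3$, every inessential isolated zero of a $C^1$ map is
$C^1$-removable.
\end{Corollary}
\begin{proof}
We check (3), and we may assume $k>0$. If $q>n$, then (3) holds for
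dimension reasons. The homotopy $(u,\varphi(su,y))$, $0\le s\le1$, shows
that $f/|f|$ on a small sphere is homotopic to the $k$-fold suspension of
$f_\red/|f_\red|$. Thus if $q=n$, the reduction has degree $0$ and (3)
holds. If $q<n$ and $q\le3$, then $f_\red/|f_\red|$ maps a sphere to $S^0$
or $S^1$ of smaller dimension, and it is null-homotopic.
\end{proof}

\subsubsection{Example}
Consider the polynomial map
\[
f:\BR\times\BC^2\to\BR^2\times\BC,\qquad
f(u,z,w)=(u,\ |z|^4-|w|^2,\ 2z^2\bar w).
\]
Its reduction is the map $(z,w)\mapsto(z^2,w)$ of degree $2$ followed by the
Hopf map. It therefore represents twice a generator of $\pi_3(S^2)=\BZ$,
whose suspension vanishes in $\pi_4(S^3)=\BZ/2$. So the zero of $f$ is
inessential, and a semialgebraic homotopy removes it by \cite{CL}. By
Theorem \ref{C1}, no $C^1$ homotopy does.

\subsection{Heights of orthants}
Let $n\ge5$. For $A\subset\{1,\dots,n\}$, let $\si_A\in\{\pm1\}^n$ be the
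vector which is $-1$ exactly at the indices in $A$, and let $Q_A$ be the
closed orthant containing $\si_A$. We define a graph $\Gamma$ with vertices
$1,\dots,n$, an odd number $m\ge5$ and a set $N$ with $m$ elements as
follows.
\begin{enumerate}
\item[(a)] If $n$ is odd, then $m=n$, $\Gamma$ is the cycle
$(1,2,\dots,m)$, and $N=\{1,\dots,n\}$.
\item[(b)] If $n$ is even, then $m=n-1$, $\Gamma$ is the cycle
$(1,2,\dots,m)$ together with the edge $\{1,n\}$, and $N=\{2,\dots,n\}$.
\end{enumerate}
We regard edges as sets of two indices. The {\em height} of $A$ is
\[
H(A)=\begin{cases}
2,&\text{$A$ is an edge of $\Gamma$},\\
1,&\text{$|A|$ is odd and $A\ne N$},\\
0,&\text{$|A|$ is even and $A$ is not an edge},\\
-1,&A=N.
\end{cases}
\]
The first lemma below will be used to construct the function, and the second
to prove persistence.

\begin{Lemma}\label{cover}
For every index $l$, there is $k\in N$ which belongs to no edge $e$ with
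$(\si_e)_l=(\si_N)_l$.
\end{Lemma}
\begin{proof}
If $l\in N$, the edges in question are those containing $l$. They cover at
most three vertices, while $|N|\ge5$. If $l\notin N$, we are in case (b)
with $l=1$. The edges in question are those not containing $1$, and we take
$k=n$.
\end{proof}

For $\al\in\BZ_{\ge0}^n$, put $\al(A)=\sum_{k\in A}\al_k$,
$|\al|=\sum_k\al_k$ and $Z(\al)=\{k\mid\al_k=0\}$.

\begin{Lemma}\label{parity}
Assume $|Z(\al)|\ge2$. Suppose that for all distinct $i,j\in Z(\al)$, we
have
\begin{equation}\label{odd}
\al(e)\not\equiv\al(N)\pmod2
\end{equation}
for every edge $e$ which does not lie on a path of length two from $i$ to
$j$. Then $|\al|\ge n$.
\end{Lemma}
\begin{proof}
Congruences are modulo $2$. Put $c=\al(N)+1$, so that (\ref{odd}) reads
$\al(e)\equiv c$.

Suppose first that two elements of $Z(\al)$ have no common neighbor. Then
$\al(e)\equiv c$ for all edges. Summing over the odd cycle gives $c\equiv0$.
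As $\Gamma$ is connected, all $\al_k$ have the same parity, so all are even.
Then $c\equiv1$, a contradiction.

Thus any two elements of $Z(\al)$ have a common neighbor. No three vertices
of the cycle have this property, as $m$ is odd and $m\ge5$. There remain the
following cases, where vertices of the cycle are read modulo $m$.

(i) $Z(\al)=\{k-1,k+1\}$ with $k$ on the cycle. The path from $k+1$ to $k-1$
which avoids $k$ has $m-2$ edges, and each satisfies $\al(e)\equiv c$.
Summing gives $c\equiv0$. Hence $\al_l$ is even at each of the $m-3\ge2$
inner vertices $l$ of the path, and there $\al_l\ge2$. Thus
$|\al|\ge(n-2)+2$.

(ii) $n$ is even and $Z(\al)=\{2,m,n\}$. The argument of (i) with $k=1$
shows that $c$ and $\al_2,\dots,\al_m$ are even. Then $\al(N)$ is even,
a contradiction.

(iii) $n$ is even and $Z(\al)=\{2,n\}$ or $\{m,n\}$. By symmetry we take the
first case. The edges $\{2,3\},\{3,4\},\{4,5\},\{5,6\}$ of the cycle satisfy
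$\al(e)\equiv c$, where $6$ means $1$ if $m=5$. Hence $\al_4$ and $\al_6$
are even and positive, and again $|\al|\ge(n-2)+2$.
\end{proof}

\section{A persistent zero of a complex valued function}
We keep the notation of \S 2.3 and put $p(x)=x_1\cdots x_n$. A smooth
function is called {\em flat} at a point if its Taylor series there is zero.

\subsection{A function with prescribed arguments}
\begin{Proposition}\label{existence}
There is a smooth function $f:\BR^n\to\BC$ such that
\begin{enumerate}
\item $f^{-1}(0)=\{O\}$ and $f-p$ is flat at $O$;
\item $f$ has a continuous argument $\theta:\BR^n\setminus\{O\}\to\BR$ with
$\lim_{t\to+0}\theta(t\si_A)=\pi H(A)$ for every $A$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For a closed set $C\subset\BR^n$, choose a smooth function $\rho_C\ge0$
whose zero set is $C$ and which is flat at each point of $C$. Put
\[
P=\bigcup_eQ_e,\qquad P_k=\bigcup_{e\ni k}Q_e\quad(k\in N),
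\]
where $e$ runs over the edges of $\Gamma$. For positive constants $a,b,c_k$,
consider the real function
\[
g=p+a\rho_P-b\rho_{Q_N}-\sum_{k\in N}c_k\,\rho_{P_k}\,x_k .
\]
Then $g-p$ is flat at $O$. On $Q_e$ we have $\rho_P=0$, $\rho_{P_k}=0$ for
$k\in e$, and $x_k\ge0$ for $k\notin e$. On $Q_N$ we have $\rho_{Q_N}=0$ and
$x_k\le0$ for $k\in N$. Therefore
\begin{equation}\label{barrier}
g\le0\ \text{ on }\partial Q_e,\qquad g\ge0\ \text{ on }\partial Q_N.
\end{equation}

We choose the constants so that $0$ is a regular value of $g$ on
$\BR^n\setminus\{O\}$. Outside $\Sigma=P\cap Q_N$, either
$\partial g/\partial a$ or $\partial g/\partial b$ is non-zero, so almost
every choice works there by Sard's theorem. Let $x\in Q_e\cap Q_N$ and
$x\ne O$. The coordinates $x_k$ with $k\in N\setminus e$ vanish. There are
at least three of them, so $dp(x)=0$. For $k\in N\cap e$, the function
$\rho_{P_k}$ is flat at $x$. Hence
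\[
dg(x)=-\sum_{k\in N}c_k\,\rho_{P_k}(x)\,dx_k .
\]
Take $l$ with $x_l\ne0$. Every orthant containing $x$ has the same $l$-th
sign as $Q_N$. By Lemma \ref{cover}, $x\notin P_k$ for some $k\in N$, and so
$dg(x)\ne0$.

Thus $V=g^{-1}(0)\setminus\{O\}$ is a smooth hypersurface across which $g$
changes sign. Define a function $\tilde H$ on $\{g\ne0\}$ by
\[
\tilde H=\begin{cases}
2&\text{on }\{g>0\}\cap P,\\
1&\text{on }\{g<0\}\setminus Q_N,\\
0&\text{on }\{g>0\}\setminus P,\\
-1&\text{on }\{g<0\}\cap Q_N.
\end{cases}
\]
It is locally constant by (\ref{barrier}). Near a point of $V$, its values
on the two sides have different parity. They are not $2$ and $-1$, since
otherwise an open piece of $V$ would lie in $\Sigma$, which has codimension
at least three. So they are $j$ and $j+1$, where $j$ is locally constant on
$V$. Let $V_0$ (respectively $V_1$) be the union of $\{O\}$ and the part of
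$V$ where $j$ is even (respectively odd). These sets are closed. Put
\[
f=g+\sqrt{-1}\,(\rho_{V_1}-\rho_{V_0}).
\]
On $V$ the imaginary part has the sign $(-1)^j$, so (1) holds. Let $\theta$
be the argument of $f$ with $|\theta-\pi\tilde H|<\pi/2$ where $g\ne0$, and
put $\theta=(j+\frac12)\pi$ on $V$. This is a continuous argument of $f$.
For small $t>0$ we have $\tilde H(t\si_A)=H(A)$, and
$f(t\si_A)/p(t\si_A)\to1$. This proves (2).
\end{proof}

\subsection{Persistence}
\begin{Theorem}\label{main}
Let $n\ge5$ and let $f:\BR^n\to\BC$ be the smooth function of Proposition
\ref{existence}. Its isolated zero $O$ is inessential and
$C^{n-1}$-removable, but it is $C^n$-persistent. In particular, no smooth
homotopy removes it.
\end{Theorem}

The zero is inessential as $n\ge3$, and it is $C^{n-1}$-removable by
Proposition \ref{damping}. To prove persistence, assume that functions
$f_\nu$ without zeros converge to $f$ in $C^n(B)$ for some ball $B$. Choose
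continuous arguments $\theta_\nu$ of $f_\nu$ on $B$ so that
$\theta_\nu\to\theta$ locally uniformly on $B\setminus\{O\}$.

We first pass to a polynomial by rescaling. Put
$D_i=\prod_{k\ne i}\partial/\partial x_k$. As $D_ip=x_i$, the map
$(\Re D_if)_{1\le i\le n}$ vanishes at $O$ and is a local diffeomorphism
there. So for large $\nu$ there are points $a_\nu$, tending to $O$, with
\begin{equation}\label{center}
\Re D_if_\nu(a_\nu)=0,\qquad i=1,\dots,n.
\end{equation}
Write
\[
f_\nu(a_\nu+y)=\sum_{|\al|<n}c_{\nu,\al}\,y^\al+p(y)+R_\nu(y),
\]
where $c_{\nu,\al}$ are the Taylor coefficients at $a_\nu$. By Taylor's
formula, for every $\eta>0$ there are $\delta>0$ and $\nu_0$ such that
\begin{equation}\label{remainder}
|R_\nu(y)|\le\eta|y|^n\qquad(|y|\le\delta,\ \nu\ge\nu_0).
\end{equation}
Put $r_\nu=\max_{|\al|<n}|c_{\nu,\al}|^{1/(n-|\al|)}$. Then $r_\nu\to0$, and
$r_\nu>0$ because $f_\nu(a_\nu)\ne0$. After taking a subsequence, we have
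\begin{equation}\label{limit}
r_\nu^{-n}f_\nu(a_\nu+r_\nu x)\longrightarrow
G(x)=p(x)+\sum_{|\al|<n}b_\al x^\al,\qquad\max_\al|b_\al|=1,
\end{equation}
uniformly on compact sets. Let $E$ be the non-zero homogeneous part of
$G-p$ of highest degree, say $n-d$. On compact sets we have, as $\eps\to+0$,
\[
G_\eps(x):=\eps^nG(x/\eps)=p(x)+\eps^dE(x)+O(\eps^{d+1}).
\]
We will show that $E=0$, which is a contradiction. The first step is to
transfer the heights from $f$ to $G$.

\begin{Lemma}\label{variation}
Let $\ga$ be a path in $\BR^n$ from an interior point of $Q_A$ to an
interior point of $Q_{A'}$. If $\eps$ is small enough and $G_\eps$ has no
zero on $\ga$, then the variation of $\arg G_\eps$ along $\ga$ differs from
$\pi(H(A')-H(A))$ by at most $\pi/3$.
\end{Lemma}
\begin{proof}
Let $x$ be the initial point of $\ga$, and let $C$ be the cone over the
segment from $x$ to $\si_A$. There is $\eta>0$ with $|p(y)|\ge4\eta|y|^n$ on
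$C$. Choose $\delta$ as in (\ref{remainder}), and so small that
$y_0=\delta\si_A/|\si_A|$ is an interior point of $B$ with
$|\theta(y_0)-\pi H(A)|<\pi/6$. As $|c_{\nu,\al}|\le r_\nu^{n-|\al|}$, there
is $T$, independent of $\nu$, such that
$|\sum c_{\nu,\al}y^\al|\le\eta|y|^n$ for $|y|\ge Tr_\nu$. Thus for large
$\nu$,
\[
\Big|\frac{f_\nu(a_\nu+y)}{p(y)}-1\Big|\le\frac12\qquad
(y\in C,\ Tr_\nu\le|y|\le\delta).
\]
On this connected set, $\theta_\nu(a_\nu+y)$ stays within $\pi/6$ of one
multiple of $\pi$. For large $\nu$ this multiple is $\pi H(A)$, because
$\theta_\nu(a_\nu+y_0)\to\theta(y_0)$. Hence for fixed $\eps\le|x|/T$ and
large $\nu$,
\[
|\theta_\nu(a_\nu+r_\nu x/\eps)-\pi H(A)|\le\pi/6 .
\]
The same holds at the other end of $\ga$ with $A'$ in place of $A$. If
$G_\eps$ has no zero on $\ga$, then by (\ref{limit}) the variation of
$\theta_\nu$ along $a_\nu+r_\nu\ga/\eps$ converges to that of $\arg G_\eps$
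along $\ga$.
\end{proof}

We write $A\triangle A'$ for the symmetric difference.

\begin{Lemma}\label{sign}
Let $i\ne j$ and $H(A)\ne H(A\triangle\{i,j\})$. Let $z\in Q_A$ be a point
whose vanishing coordinates are exactly $z_i$ and $z_j$. Then
$(-1)^{|A|}E(z)$ is real and $\le0$.
\end{Lemma}
\begin{proof}
For $-1\le s\le1$, let $\ga(s)$ be obtained from $z$ by putting
$s(\si_A)_i$ and $s(\si_A)_j$ in the places $i$ and $j$. This path joins
interior points of $Q_{A\triangle\{i,j\}}$ and $Q_A$. With
$w(s)=(-1)^{|A|}E(\ga(s))$, we have
\[
(-1)^{|A|}G_\eps(\ga(s))=cs^2+\eps^d\big(w(s)+O(\eps)\big),\qquad c>0 .
\]
Suppose $w(0)\notin(-\infty,0]$. Then there is $\lambda\in\BC$ with
$\Re\lambda>0$ and $\Re(\lambda w(0))>0$. Multiply the right side by
$\lambda$ and take real parts. For small $\eps$, the second term is positive
on a fixed neighborhood of $s=0$, and outside it the first term dominates.
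So $G_\eps\circ\ga$ stays in an open half plane bounded by a line through
$0$, and its argument varies by less than $\pi$. But the two heights have
the same parity, so they differ by at least $2$. This contradicts Lemma
\ref{variation}.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Suppose first that some monomial of $E$ omits two variables. The exponents
of $E$ which omit these two variables span a face of the Newton polytope of
$E$. Let $\al$ be a vertex of this face. Then $|Z(\al)|\ge2$, and there is a
weight vector $\omega\in\BR^n$ such that $\al$ is the unique exponent
$\beta$ of $E$ at which $\omega\cdot\beta$ is minimal.

Take any distinct $i,j\in Z(\al)$ and any $A$ with
$H(A)\ne H(A\triangle\{i,j\})$. Define $z(t)$ by $z_i=z_j=0$ and
$z_k=(\si_A)_k\,t^{\omega_k}$ for $k\ne i,j$. As $t\to+0$,
\[
E(z(t))=t^{\omega\cdot\al}\big((-1)^{\al(A)}b_\al+o(1)\big).
\]
By Lemma \ref{sign}, $b_\al$ is real and
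\begin{equation}\label{vertex}
(-1)^{|A|+\al(A)}\,b_\al<0 .
\end{equation}
This applies to $A=N$. It also applies to every edge $e$ for which
$e\triangle\{i,j\}$ is not an edge, that is, to every edge which does not
lie on a path of length two from $i$ to $j$. As $|N|$ is odd and $|e|=2$,
(\ref{vertex}) gives $\al(e)\not\equiv\al(N)\pmod 2$ for these edges. Lemma
\ref{parity} now gives $|\al|\ge n$, whereas $\deg E<n$.

Hence each monomial of $E$ contains at least $n-1$ variables. Thus $d=1$ and
\[
E=\sum_{i=1}^n\beta_i\prod_{k\ne i}x_k,
\]
where $\Re\beta_i=0$ by (\ref{center}). Choose $i$ with $\beta_i\ne0$. For
$A\not\ni i$, let $\ga(s)$ be obtained from $\si_A$ by putting $s$ in the
place $i$, where $s$ goes from $1$ to $-1$. There is a constant $c$ with
\[
(-1)^{|A|}G_\eps(\ga(s))=(1+c\eps)\big(s+\eps\beta_i+O(\eps^2)\big).
\]
For small $\eps$, the imaginary part of the last factor has the sign of
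$\Im\beta_i$. So $G_\eps$ has no zero on $\ga$, and the variation of its
argument tends to $\pi\operatorname{sign}(\Im\beta_i)$. By Lemma
\ref{variation},
\[
H(A\cup\{i\})-H(A)=\operatorname{sign}(\Im\beta_i)
\qquad\text{for every }A\not\ni i .
\]
However, the left side is $1$ for $A=\emptyset$, and it is $-1$ for
$A=\{j\}$ when $j\ne i$ is not a neighbor of $i$. This contradiction proves
the theorem. \qed

\subsubsection{Remark}
The step leading to (\ref{vertex}) uses the fact that, on orthants where a
polynomial does not change sign, its signs are those of a single monomial.
This is an elementary case of the theory of fans in real algebraic geometry
(see \cite{ABR}). Flat functions are not subject to this restriction, which
is why they appear in Proposition \ref{existence}.

\section{Other dimensions}
The reduction of the map $(u,x)\mapsto(u,f(x))$, $u\in\BR^{q-2}$, is the
function $f$ of Theorem \ref{main}, and its zero is again inessential. By
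Lemma \ref{reduction}, we obtain

\begin{Corollary}
For $q\ge2$ and $n\ge q+3$, there is a smooth map $\BR^n\to\BR^q$ with an
inessential isolated zero which is $C^{n-q+2}$-persistent.
\end{Corollary}

\subsection{A polynomial example}
The next example shows that $C^1$ cannot be replaced by $C^2$ in Theorem
\ref{C1}, even for polynomial maps. In the rest of the paper, $i=\sqrt{-1}$.
For $(u,v,x,y)\in\BR^4$, put
\begin{gather*}
h=\Re(x+iy)^4,\qquad f_1=u^2-v^2-h,\\
f_2=(u+ix)^2\,(u+iy)\,(v+i(x+y))^3\,(v+i(x-y)).
\end{gather*}

\begin{Proposition}
The map $f=(f_1,f_2):\BR^4\to\BR\times\BC$ has an isolated zero at $O$ which
is $C^1$-removable and $C^2$-persistent.
\end{Proposition}
\begin{proof}
The four linear factors of $f_2$ vanish on four great circles
$C_1,\dots,C_4$ of any sphere with center $O$, and they co-orient these
circles. We have $f_1<0$ on $C_1\cup C_2$ and $f_1>0$ on $C_3\cup C_4$, so
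$O$ is the only zero. Regular fibers of $f/|f|$ near the two poles of $S^2$
lie in tubular neighborhoods of these circles. There they are homologous, up
to overall signs, to $2C_1+C_2$ and $3C_3+C_4$. For linear forms
$\ell,\ell'$ in $x,y$, the circles $u+i\ell=0$ and $v+i\ell'=0$ have linking
number $\operatorname{sign}\det(\ell,\ell')$, up to a fixed sign. Hence the
Hopf invariant of $f/|f|$ is $\pm(6-2-3-1)=0$. So the zero is inessential,
and it is $C^1$-removable by Proposition \ref{damping}.

Take a small $\delta>0$ and a small disc $D$ about the origin of the
$(x,y)$-plane on which $|h|<\delta^2/4$. Suppose that $(g_1,g_2)$ is
$C^2$-close to $f$ and has no zero on $[-\delta,\delta]^2\times D$. We may
assume that it is smooth. For each $(x,y)\in D$, the function $g_1$ has a
unique critical point in $(u,v)$. Denote the critical value by
$-\tilde h(x,y)$. Then $\tilde h$ is $C^1$-close to $h$, so it has eight
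simple zeros on $\partial D$. Adding a small constant to $g_1$, we may
assume that $0$ is a regular value of $\tilde h$. Its zero set then consists
of four disjoint arcs and some circles, and one of the arcs joins two
consecutive zeros on $\partial D$. Hence some component of
$\{\tilde h\ne0\}$ has a closure $W$ which meets $\partial D$ in exactly one
arc $I$.

Assume $\tilde h\ge0$ on $W$. Solve $\partial g_1/\partial v=0$ for $v$ and
substitute the solution in $g_1$. We get a strictly convex function of $u$
with minimum $-\tilde h$, which is positive at $u=\pm\delta$. Its roots give
two continuous maps $s_\pm:W\to g_1^{-1}(0)$ which agree where $\tilde h=0$.
The quotient $(g_2\circ s_+)/(g_2\circ s_-)$ is a map
$W\to\BC\setminus\{0\}$ which equals $1$ on $\partial W\setminus I$.
Therefore its winding number along $I$ is $0$.

On the other hand, $I$ is close to one of the four arcs of $\partial D$ on
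which $h\ge0$. The winding number thus equals that of
\[
f_2(\sqrt h,0,x,y)\big/f_2(-\sqrt h,0,x,y)
\]
along this arc. On the arc, $x+y$ and $x-y$ do not vanish, and exactly one
of $x,y$ changes sign. So the winding number is $\pm2$ or $\pm1$, a
contradiction. If $\tilde h\le0$ on $W$, we exchange the roles of $u$ and
$v$, and the winding number is $\pm3$ or $\pm1$.
\end{proof}

By Lemma \ref{reduction}, the product of this map with an identity map gives
a polynomial example with the same properties for every $q\ge3$ and $n=q+1$.

\subsection{Complex tangents}
The questions in \cite{CL} came from the problem of removing an isolated
complex tangent of a real submanifold. Let $n\ge5$, write
$\BR^n=\BR^{n-2}\times\BC$ with coordinates $(x',z)$, and let $f$ be as in
Theorem \ref{main}. The Cauchy transform in $z$ gives a smooth function
$\varphi$ near $O$ with $\partial\varphi/\partial\bar z=f$. Consider the
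embedding
\[
\Phi(x',z)=(x',z,\varphi(x',z))\in\BC^n .
\]
An embedding of a domain of $\BR^n$ in $\BC^n$ has a complex tangent exactly
where the complex determinant of its Jacobian matrix vanishes. For $\Phi$,
this determinant is $-2if$. Thus $\Phi$ is totally real except at $O$, and
by Theorem \ref{main} every embedding which is $C^{n+1}$-close to $\Phi$ has
a complex tangent near $O$.

\end{document}
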